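# Kostant sections of algebraic moment maps

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected reductive group. A theorem of Kostant [Ko] says that some affine subspace of $\mathfrak g$ maps isomorphically onto $\mathfrak g/\!/G$. Kostant and Rallis [KR] proved the same for the isotropy representation of a symmetric space. Both quotient maps come from the moment map of a cotangent bundle. Our aim is to decide what remains of these theorems for an arbitrary smooth affine $G$-variety.

So let $X$ be a smooth connected affine $G$-variety and $Z=T^*X$. The composite $Z\to\mathfrak g^*\to\mathfrak g^*/\!/G$ factors through a morphism
$$\psi:Z\to L,$$
where $\mathbb C[L]$ is the integral closure of the image of $\mathbb C[\mathfrak g^*]^G$ in $\mathbb C[Z]$. Knop showed that $L$ is an affine space and $\psi$ is faithfully flat [Kn1], and that all fibers are connected [Kn5]. In [Kn5] he also expressed the hope that the fibers are reduced. This is true outside a subset of codimension two in $L$ [Kn4], and Losev [Lo2] proved that the quotients of all fibers by $G$ are normal.

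A section of $\psi$ would give at least one reduced component in every fiber, but even this can fail. For $X=SL_2^3/SL_2$, the map $\psi$ assigns to $(x,y)\in\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ its Gram matrix, and the zero fiber is nowhere reduced (see [KS]). A reason is visible in codimension one. Over a generic singular Gram matrix we have $y=ax+n$, where $n$ lies in one of the two root spaces of $x$. So this fiber has two components, and they are exchanged when $\langle x,x\rangle$ runs around $0$.

We show that this phenomenon is the only obstruction. Let $D\subset L$ be a prime divisor and $E$ an irreducible component of $\psi^{-1}(D)$. Denote by $n_E$ the number of irreducible components of a generic fiber of $E\to D$.

**1.1. Theorem.** *For every smooth connected affine $G$-variety $X$ the following are equivalent:*

*i) Every fiber of $\psi$ has a component of multiplicity one.*

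*ii) The fiber $\psi^{-1}(0)$ has a component of odd multiplicity.*

*iii) Over every prime divisor $D\subset L$ there is a component $E$ with $n_E=1$.*

**1.2. Theorem.** *If $X$ is moreover spherical, these conditions hold if and only if $\psi$ has a section. For spherical $X=G/H$ they hold if and only if $\psi$ maps an affine subspace of $\mathfrak h^\perp$ isomorphically onto $L$.*

We call such a subspace a *Kostant section*. In §7 we turn condition iii) into a test on one-parameter subgroups of $H$, with the following consequence.

**1.3. Corollary.** *If $G$ is simple, then $\mathfrak h^\perp$ contains a Kostant section for every reductive spherical subgroup $H$.*

By contrast, for $X=(SO_{n+1}\times SO_n)/SO_n$ with $n\ge3$, all components of $\psi^{-1}(0)$ have even multiplicity.

Hameister, Luo and Morrissey [HLM] conjecture, for tempered affine spherical $G/H$ without roots of type $N$, that the relative Hitchin fibration has a section when the dual symplectic representation of [BZSV] is polarized. Theorem 7.3 gives the invariant theoretic counterpart of this prediction, together with a converse, when the dual group of $X$ is that of $G$.

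We prove Theorem 1.1 and the first part of Theorem 1.2 for a class of Hamiltonian varieties which is larger than that of cotangent bundles (§2). Two things are left open. Non-affine $X$ are not treated, and in positive complexity we obtain only local sections.

The proof has two parts. In the first, the generic fibers of $\psi$ are orbits. After a finite base change and a normalization of the moment map, rational sections of $\psi$ become sections of a torus bundle. The components of the fibers in codimension one are then distinguished by orders of poles. We construct a Weyl group invariant section with prescribed orders and extend it by Hartogs' theorem. In the second part, a symplectic slice reduces the general case to the first.

**Remark:** The use of equivariant torus-valued functions, with a sign condition at each reflection, comes from the descriptions of the regular centralizer by Knop [Kn3] and Donagi–Gaitsgory [DG]. Shifting a section by products of linear forms is modeled on Teleman's construction of Coulomb branches [Te]. Lemma 3.1 is a variant of Katsylo's section of a sheet [Ka]. According to [HLM], unpublished work of the authors of [BZSV] describes the reducible fibers in codimension one in the strongly tempered case. This may overlap with the proof of Theorem 7.3.

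**Notation:** The ground field is $\mathbb C$. We identify $\mathfrak g^*$ with $\mathfrak g$ by the trace form of a faithful representation. Local sections are holomorphic germs. A *mirror* is the fixed hyperplane of a reflection.

## 2. The moment map on conical varieties

Let $Z$ be a smooth connected affine Hamiltonian $G$-variety with symplectic form $\omega$ and moment map $\mu$. Define $\psi:Z\to L$ as above; its generic fibers are irreducible. Put $r=\dim L$ and let $p:Z\to\bar Z:=Z/\!/G$ be the quotient map.

The *corank* of $Z$ is $\operatorname{cork}Z=\operatorname{trdeg}\mathbb C(Z)^G-r$, and $Z$ is *coisotropic* if it vanishes. Both $r$ and the corank are determined by $\dim Z$ and the dimensions of $Gz$ and $G\mu(z)$ for generic $z$ ([Lo2] §2.1).

We call $Z$ *admissible* if the following hold.

(a) There is a $\mathbf G_m$-action commuting with $G$ which multiplies $\omega$ and $\mu$ by $c^d$, $d>0$, and the induced action on $\bar Z$ extends to $c=0$.

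(b) $\mu(z)$ is semisimple for generic $z$.

(c) $L$ is smooth, and $\psi$ is smooth outside a subset of codimension two in $Z$.

In [Lo2], (a) is called *conical* and (c) *untwisted*.

**2.1. Theorem.** (Knop, Losev)

*i) For smooth connected affine $X$, the variety $T^*X$ is admissible. It is coisotropic if and only if $X$ is spherical* ([Kn1] §§6–7, [Kn2] §3, [Kn4]).

*ii) Under (a), $\psi$ is surjective and all its fibers have pure codimension $r$* ([Lo1] 1.2.7, [Lo2] 1.1).

*iii) Under (a) and (c), the fibers of $\bar Z\to L$ are irreducible normal schemes* ([Lo2] 1.4).

*iv) Every fiber of $p$ has codimension at least $r+\frac12\operatorname{cork}Z$* ([Lo2] 3.7).

Condition (c) also holds for symplectic $G$-modules, and for simply connected coisotropic $Z$ satisfying (a); see [Lo2].

Next we recall the generic structure of $Z$ under (a) and (b) ([Lo2] §§2.3–2.4). Let $M$ be the centralizer of a generic value of $\mu$. A *cross-section* $\Sigma$ is any connected component of the set of $z$ with $\mu(z)\in\mathfrak m$ and $G_{\mu(z)_s}\subseteq M$. It is a Hamiltonian $M$-variety. By (b), the closure of $\mu(\Sigma)$ is a linear subspace $\mathfrak a$ of the center of $\mathfrak m$. Hence $M$ acts on $\Sigma$ through a faithfully acting torus $A=M/M_0$ with $\operatorname{Lie}A=\mathfrak a^*$.

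Let $N$ be the stabilizer of $\Sigma$ in $N_G(M)$ and put $W=N/M$. Then $L=\mathfrak a/W$, and $\psi=\pi\circ\mu$ on $\Sigma$, where $\pi:\mathfrak a\to L$ is the quotient map. Choose a $W$-stable open cone $\mathfrak a^r=\{\delta\neq0\}$ whose points have centralizer $M$, and replace $\Sigma$ by its part over $\mathfrak a^r$. For $\mathfrak a^r$ small enough,
$$G\times^N\Sigma\cong\psi^{-1}(\pi(\mathfrak a^r)).\tag{2.1}$$

If $Z$ is coisotropic, then $\dim\Sigma=2r$. Since the generic fibers of $\psi$ are irreducible, we may then assume that $\Sigma\to\mathfrak a^r$ is an $A$-torsor. Thus the generic fibers of $\psi$ are single orbits. As $\psi$ is surjective and $L$ is normal, it follows that $L=\bar Z$.

If $L$ is smooth, $W$ is generated by reflections. It preserves the character lattice of $A$, so it is a finite Coxeter group.

**2.2. Lemma.** *Let $Z$ be admissible, $D\subset L$ a $\mathbf G_m$-stable prime divisor, and $m$ the multiplicity of a component $C$ of $\psi^{-1}(0)$. Then $m=\sum_E b_En_E$ with integers $b_E\ge0$, where $E$ runs through the components of $\psi^{-1}(D)$.*

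*Proof:* Let $\Gamma$ be an $r$-dimensional analytic submanifold transversal to $C$ at a generic point. After shrinking, $\psi:\Gamma\to\Omega$ is finite of degree $m$, where $\Omega$ is a neighborhood of $0$ stable under the action of $0<c\le1$. Therefore $\sum_E\psi_*(E|_\Gamma)=mD$ on $\Omega$.

Let $D_E$ be the normalization of $D$ in the algebraic closure of $\mathbb C(D)$ inside $\mathbb C(E)$. It has degree $n_E$ over $D$, carries a $\mathbf G_m$-action, and receives a morphism from the normalization of $E$. Choose a smooth, dense, $\mathbf G_m$-stable open subset $D^\circ\subseteq D$ over which every $D_E$ is étale.

Over a small neighborhood of $t\in D^\circ\cap\Omega$, the divisor $E$ is a sum of analytic divisors $E_{t'}$, indexed by the points $t'\in D_E$ above $t$. The coefficient of $D$ in $\psi_*(E_{t'}|_\Gamma)$ is a locally constant function of $t'$. The part of $D_E$ over $D^\circ\cap\Omega$ is connected, because any path over $D^\circ$ can be contracted into it. So the coefficient is a constant $b_E$. ∎

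Only finitely many $D$ have reducible fibers over their generic points, and these are $\mathbf G_m$-stable. Taking $m=1$ in the lemma, we get i) ⇒ iii) of Theorem 1.1 for every admissible $Z$. The implication i) ⇒ ii) is trivial.

## 3. Local sections: construction

Let $Z$ be admissible and put $\tilde Z=Z\times_L\mathfrak a$, with $W$ acting on the second factor. By (2.1), its part over $\mathfrak a^r$ is $\tilde Z^r=G\times^M\Sigma$. So $A$ acts on $\tilde Z^r$, commutes with $G$, and satisfies $w(ay)=w(a)w(y)$.

This action is Hamiltonian, and its moment map is the projection to $\mathfrak a$. Indeed, let $z\in\Sigma$, $\xi=\mu(z)$ and $\eta\in\mathfrak m$. The linear form $\omega(\eta z,\cdot)$ equals $\langle\eta,d\xi\rangle$ on $T_z\Sigma$. Both forms vanish on $\mathfrak gz$, the first because $[\eta,\xi]=0$.

Choose a parabolic subgroup $P=MP_u$ and put
$$Q=G\times^P(\mathfrak a+\mathfrak p_u),\qquad \hat Q=G\times^{M_0P_u}(\mathfrak a+\mathfrak p_u).$$
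Then $\hat Q\to Q$ is an $A$-torsor. There are natural maps $\mu_Q:Q\to\mathfrak g$ and $q:Q\to\mathfrak a$. The map $q$ is smooth, and $(\mu_Q,q)$ is proper. The fibers $Q_\xi$ of $q$ are the twisted cotangent bundles of $G/P$, and their symplectic forms $\omega_\xi$ depend regularly on $\xi$. For $\xi\in\mathfrak a^r$, the map $\mu_Q$ identifies $Q_\xi$ with the coadjoint orbit $G\xi$.

Let $e\in\mathfrak p_u$ be a Richardson element, $S$ the Slodowy slice at $e$, and $\gamma$ the associated cocharacter. Recall that $G\times S\to\mathfrak g$ is smooth, that $S\cap\overline{Ge}=\{e\}$, and that $x\mapsto c^2\gamma(c)^{-1}x$ contracts $S$ to $e$.

**3.1. Lemma.** *Every connected component of $\mu_Q^{-1}(S)$ is the image of a section $\kappa:\mathfrak a\to Q$ of $q$. For all $\xi$, the orbit $G\kappa(\xi)$ is open in $Q_\xi$.*

*Proof:* Put $Q_S=\mu_Q^{-1}(S)$. By base change, $G\times Q_S\to Q$ is smooth. Hence $Q_S\to\mathfrak a$ is smooth, of relative dimension $2\dim\mathfrak p_u-\dim Ge=0$.

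The image of $Q_S$ in $S\times\mathfrak a$ is closed and stable under the contraction. It meets $S\times\{0\}$ only in $(e,0)$, so it is finite over $\mathfrak a$. Thus $Q_S\to\mathfrak a$ is proper and étale, hence a trivial covering. The last assertion follows from the smoothness of $G\times Q_S\to Q$. ∎

Fix one such $\kappa$ and put $k=\mu_Q\circ\kappa:\mathfrak a\to S$. Then
$$k(c^2\xi)=c^2\gamma(c)^{-1}k(\xi).\tag{3.1}$$

Define $\rho:\tilde Z^r\to Q$ by sending $(z,\xi)$ to $\mu(z)\in G\xi=Q_\xi$. The variety $\tilde Z$ is smooth over $\mathfrak a$ in codimension one, and $(\mu_Q,q)$ is proper. So $\rho$ extends to an open subset $\tilde Z^\circ$ which is smooth over $\mathfrak a$ and has complement of codimension at least two. We take the largest $W$-stable such subset. It is stable under $G\times\mathbf G_m$.

For a prime divisor $\Delta\subset\mathfrak a$, let $\mathcal E(\Delta)$ be the set of irreducible components of its preimage in $\tilde Z$. All of them dominate $\Delta$, and the stabilizer $W_\Delta$ acts on $\mathcal E(\Delta)$.

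Since $A$ acts faithfully on $\Sigma$, there is an equivariant rational map $\Sigma\dashrightarrow A$. It induces a $G\times A$-equivariant rational map $\varphi:\tilde Z\dashrightarrow\hat Q$ lifting $\rho$. In a local trivialization of $\hat Q\to Q$, this is a rational map to $A$. Its order along $\tilde E\in\mathcal E(\Delta)$ is a cocharacter
$$\nu(\tilde E)\in X_*(A)\subset\mathfrak a^*,$$
which does not depend on the trivialization.

*From now until the end of §5, we assume that $Z$ is coisotropic.* Then $\varphi$ is an isomorphism over a dense open subset of $\mathfrak a$.

**3.2. Lemma.** *The morphism $\rho:\tilde Z^\circ\to Q$ is smooth.*

*Proof:* Let $F$ be the fiber of $\tilde Z^\circ$ over $\xi$. For $\xi\in\mathfrak a^r$ it is a $G$-orbit, so $\omega|_F=\rho^*\omega_\xi$. By continuity this holds for all $\xi$. Since $F$ has codimension $r$ in $Z$, the form $\omega|_F$ has rank at least $\dim Z-2r=\dim Q_\xi$. Hence $F\to Q_\xi$ is a submersion. ∎

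Let $\xi\in\mathfrak a$ and let $\sigma$ be a local section of $\psi$ at $\pi(\xi)$. It lifts to a local section $\tilde\sigma=(\sigma\pi,\mathrm{id})$ of $\tilde Z$ at $\xi$. We call $\sigma$ *normalized* at $\xi$ if $\tilde\sigma(\xi)\in\tilde Z^\circ$ and $\mu\sigma\pi=k$ near $\xi$. The second condition is equivalent to $\rho\tilde\sigma=\kappa$.

**3.3. Lemma.** *Let $\xi$ be a generic point of a prime divisor $\Delta$ and $t=\pi(\xi)$. Through every irreducible component $F$ of $\psi^{-1}(t)$ there passes a section normalized at $\xi$. Moreover, $k$ is $W$-invariant.*

*Proof:* The component $F$ meets $\tilde Z^\circ$. By Lemma 3.2, its image in $Q_\xi$ is open and $G$-stable. By Lemma 3.1, there is therefore a point $(z,\xi)\in\tilde Z^\circ$ with $z\in F$ and $\rho(z,\xi)=\kappa(\xi)$.

Take a local section of $\psi$ through $z$. As $G\times S\to\mathfrak g$ is smooth, we can multiply it by a $G$-valued germ with value $1$ at $t$ to obtain a section $\sigma$ with $\mu\sigma$ in $S$. Then $\rho\tilde\sigma$ is a local section of $\mu_Q^{-1}(S)$ through $\kappa(\xi)$, so it equals $\kappa$.

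If $\Delta$ is the mirror of $s$, the identity $k=\mu\sigma\pi$ shows that $k$ is $s$-invariant. Reflections generate $W$. ∎

It follows that $W$ permutes the normalized sections, and that
$$Y=\{(z,\xi)\in\tilde Z^r\mid\mu(z)=k(\xi)\}$$
is a $W$-stable $A$-torsor over $\mathfrak a^r$.

Every $A$-torsor over $\mathfrak a$ is trivial, so $\kappa$ lifts to $\hat\kappa:\mathfrak a\to\hat Q$. Then $y_0=\varphi^{-1}\hat\kappa$ is a rational section of $Y$. Let $\ell$ be an equation of $\Delta$, and let $\sigma$ be normalized at a generic point $\xi\in\Delta$, with $\tilde\sigma(\xi)\in\tilde E$. Near $\tilde\sigma(\xi)$, the function $\ell$ is an equation of $\tilde E$. So the definition of $\nu$ gives
$$\tilde\sigma=\ell^{\nu(\tilde E)}\,j\,y_0\qquad\text{with a holomorphic germ } j:(\mathfrak a,\xi)\to A.\tag{3.2}$$

## 4. Local sections: properties

Throughout this section, $\xi$ is a generic point of a prime divisor $\Delta$, and $t=\pi(\xi)$, $D=\pi(\Delta)$. Either $\pi$ is étale at $\xi$, or $\Delta$ is the mirror of a reflection $s$ and $\pi$ is locally the quotient by $s$.

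**4.1. Lemma.** *Let $\sigma$ be a local section of $\psi$ at $t$ and $j:(\mathfrak a,\xi)\to A$ a holomorphic germ. If $\Delta$ is the mirror of $s$, assume that $j$ is $s$-equivariant and that $j(\xi)$ lies in the identity component of $A^s$. Then $j\tilde\sigma$ is the lift of a local section $\sigma'$ of $\psi$ at $t$. Moreover, $\sigma(t)$ and $\sigma'(t)$ lie on the same irreducible component of $\psi^{-1}(t)$.*

*Proof:* Let $t_1,\dots,t_r$ be coordinates on $L$, and let $\Omega$ be a small neighborhood of $t$ with $\Omega\setminus D\subseteq\pi(\mathfrak a^r)$. For $u\in\Omega\setminus D$ and $h\in\mathbb C^r$, let $\Phi(u,h)$ be the image of $\sigma(u)$ under the time one Hamiltonian flow of $\sum h_i\psi^*t_i$. This flow exists, since over $\zeta\in\mathfrak a^r$ it is the action of
$$\exp\eta(\zeta,h)\in A,\qquad \eta(\zeta,h)=\sum h_i\,d_\zeta(t_i\pi)\in\mathfrak a^*.$$

We claim that $\Phi$ extends holomorphically to $\Omega\times\mathbb C^r$. A function $f\in\mathbb C[Z]$ is a finite sum of $A$-eigenfunctions $f_\chi\in\mathbb C[\tilde Z][\delta^{-1}]$. Hence
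$$f\bigl(\Phi(\pi\zeta,h)\bigr)=\sum_\chi f_\chi(\tilde\sigma(\zeta))\,e^{\langle\chi,\eta(\zeta,h)\rangle}.$$
This is meromorphic for $\zeta$ near $\xi$, with poles at most along the irreducible hypersurface $\Delta\times\mathbb C^r$. For small $h$ it is holomorphic, by the local existence of flows on $Z$. So it has no poles. Since $Z$ is affine, the claim follows.

Now write $j=\exp\eta$, and view the $\mathfrak a^*$-valued germ $\eta$ as a $1$-form on $\mathfrak a$. In the mirror case we can choose $\eta(\xi)$ fixed by $s$. Then $s^*\eta-\eta$ has values in the kernel of $\exp$ and vanishes at $\xi$, so $\eta$ is $s$-invariant. In both cases $\eta$ is therefore the pull-back of a holomorphic form $\sum h_i(u)\,dt_i$. Put $\sigma'(u)=\Phi(u,h(u))$.

Each point $\Phi(t,h)$ lies on a local section, so it is a smooth point of $\psi^{-1}(t)$. These points form a connected set, hence lie on one irreducible component. ∎

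**4.2. Proposition.**

*i) If $\Delta$ is a mirror, then $\nu$ is constant on $\mathcal E(\Delta)$.*

*ii) If $\Delta$ is not a mirror, then $\nu$ is injective on $\mathcal E(\Delta)$, and every $\tilde E\to\Delta$ has irreducible generic fibers.*

*iii) If $\Delta$ is not a mirror and $|\mathcal E(\Delta)|>1$, then $\Delta=\ker\theta$ for some $\theta\in X_*(A)$. An element $w\in W_\Delta$ acts trivially on $\mathcal E(\Delta)$ if and only if $w\theta=\theta$.*

*Proof:* Let $F,F'$ be components of $\psi^{-1}(t)$, contained in $\tilde E,\tilde E'$. Choose normalized sections $\sigma,\sigma'$ through them. By (3.2), $\tilde\sigma'=j\tilde\sigma$ with $j=\ell^\theta j_0$, where $j_0$ is a holomorphic germ to $A$ and $\theta=\nu(\tilde E')-\nu(\tilde E)$. Since the projection $\zeta$ to $\mathfrak a$ is the moment map for $A$,
$$\tilde\sigma'^*\omega-\tilde\sigma^*\omega=\pm\langle d\zeta\wedge j^{-1}dj\rangle.$$
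The left side is holomorphic. Taking the residue along $\Delta$, we find that the linear function $\theta$ is constant on $\Delta$.

i) Here $\theta$ vanishes on $\Delta$, so $s\theta=-\theta$. Both $\tilde\sigma$ and $\tilde\sigma'$ are $s$-equivariant. Hence so is $j$, which gives $s\theta=\theta$. Thus $\theta=0$.

ii) If $\theta=0$, then $F=F'$ by Lemma 4.1. This proves both assertions.

iii) The divisor $\Delta$ is $\mathbf G_m$-stable, and $\theta\ne0$ for $\tilde E\neq\tilde E'$. So $\Delta=\ker\theta$, and all differences of values of $\nu$ are multiples of $\theta$. Applying $w\in W_\Delta$ to $\tilde\sigma'=j\tilde\sigma$ gives
$$\nu(w\tilde E')-\nu(w\tilde E)=w\bigl(\nu(\tilde E')-\nu(\tilde E)\bigr).$$
If $w\theta=\theta$, then $w$ permutes the finite set of values of $\nu$ by a translation, so it acts trivially. Otherwise $w\theta=-\theta$, and the action is not trivial. ∎

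If $\Delta$ is not a mirror, then $\Delta\to D$ is generically a Galois covering with group $W_\Delta$. So the components $E$ of $\psi^{-1}(D)$ correspond to the $W_\Delta$-orbits in $\mathcal E(\Delta)$. By Proposition 4.2, $n_E$ is the size of the orbit, and it is at most $2$.

We say that $\Delta$ *obstructs* if it is not a mirror and $W_\Delta$ has no fixed point in $\mathcal E(\Delta)$. In that case $n_E=2$ for all $E$ over $D$.

## 5. The proof of the section theorem in the coisotropic case

**5.1. Theorem.** *Let $Z$ be admissible and coisotropic. If no divisor obstructs, then $\psi$ has a section.*

*Proof:* For each $\Delta$ which is not a mirror, choose $\tilde E(\Delta)\in\mathcal E(\Delta)$ such that $\tilde E(w\Delta)=w\tilde E(\Delta)$ for all $w\in W$. This is possible by hypothesis. For a mirror choose $\tilde E(\Delta)$ arbitrarily.

Call a rational section $y$ of $Y$ *good* if, at the generic points of every $\Delta$, it differs from a normalized section through $\tilde E(\Delta)$ by a holomorphic germ to $A$. By (3.2), this means that $y=by_0$, where $b:\mathfrak a\dashrightarrow A$ has order $\nu(\tilde E(\Delta))$ along each $\Delta$.

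Almost all of these orders vanish, and $\mathbb C[\mathfrak a]$ is factorial with only constant units. So good sections exist and are unique up to a constant in $A$. By our choices and Proposition 4.2 i), the group $W$ permutes the good sections. Thus, for good $y$,
$$w\cdot y=c_w\,y\qquad\text{with } c_w\in A.$$

Next we adjust the constant. Let $s_1,\dots,s_l$ be simple reflections of $W$, and let $A_i$ be the identity component of $A^{s_i}$. Since the simple roots are linearly independent, the homomorphism
$$A\to\prod_i A/A_i$$
is surjective. Choose a generic point $\xi_i$ on the mirror of $s_i$ and a section $\sigma_i$ normalized at $\xi_i$. Write $\tilde\sigma_i=j_iy$. After multiplying $y$ by a suitable constant, we have $j_i(\xi_i)\in A_i$ for all $i$ simultaneously.

The section $\tilde\sigma_i$ is $s_i$-equivariant, so
$$j_i(\zeta)=c_{s_i}\,s_i\bigl(j_i(s_i\zeta)\bigr).$$
Setting $\zeta=\xi_i$ gives $c_{s_i}=1$. Hence $j_i$ is $s_i$-equivariant and $y$ is $W$-invariant. So $y$ is the lift of a rational section $\varsigma:L\dashrightarrow Z$ of $\psi$.

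By Lemma 4.1, $\varsigma$ is holomorphic at each $\pi(\xi_i)$. It is also holomorphic at the generic points of $\pi(\Delta)$ whenever $\Delta$ is not a mirror. Every reflection is conjugate to a simple one, so $\varsigma$ has no pole along any prime divisor of $L$. As $Z$ is affine and $L$ is smooth, $\varsigma$ is a morphism. ∎

**5.2. Corollary.** *For admissible coisotropic $Z$, each of the conditions i), ii), iii) of Theorem 1.1 is equivalent to the existence of a section, and to the absence of obstructing divisors.*

*Proof:* The morphism $\psi$ is smooth along any section. So a section gives i), hence ii) and iii). An obstructing divisor contradicts iii), and by Lemma 2.2 it contradicts ii). Theorem 5.1 closes the circle. ∎

To finish the proof of Theorem 1.2, let $Z=T^*(G/H)$ and keep $y$ and $\varsigma$ as above. We have to produce an affine subspace. Consider the action
$$c*(z,\xi)=(\gamma(c)^{-1}c^2z,\;c^2\xi)$$
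on $\tilde Z$. It commutes with $A$ and $W$. By (3.1), it preserves $Y$ and permutes the normalized sections. It also respects the choice of the $\tilde E(\Delta)$, because a choice was needed only for finitely many $\Delta$ and $\mathbf G_m$ is connected. So $c*y$ is good and $W$-invariant, that is, $c*y=\tau(c)y$ with $\tau(c)\in A^W$.

The derivative $f=\tau'(1)$ is a $W$-invariant linear function on $\mathfrak a$. Let $\varepsilon$ be the Euler field of the bundle $Z\to X$. Differentiate at $c=1$, project to $Z$, and specialize to $0\in L$. We find that at $\varsigma(0)$ the vector $2\varepsilon$ is the sum of a tangent vector to the $G$-orbit and the Hamiltonian vector of $\psi^*f$.

Now $\psi^*f$ is $G$-invariant and linear on the fibers. So it is a $G$-invariant vector field on $G/H$, that is, an element of $\operatorname{Lie}(N_G(H)/H)$. After translating $\varsigma(0)$ to a point $v\in\mathfrak h^\perp$, we conclude that $v\in[\operatorname{Lie}N_G(H),v]$. Hence there are a one-parameter subgroup $\beta$ of $N_G(H)$ and an integer $d>0$ with $\beta(c)v=c^dv$.

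The group $\beta(\mathbf G_m)$ is connected and preserves the map to $\mathfrak g/\!/G$, so it preserves $\psi|_{\mathfrak h^\perp}$. Thus the linear action $x\mapsto c^d\beta(c)^{-1}x$ fixes $v$ and covers an action on $L$ with positive weights. The differential of $\psi|_{\mathfrak h^\perp}$ at $v$ is surjective. Let $\mathfrak s$ be a stable complement of its kernel. Then $v+\mathfrak s\to L$ is an equivariant map of positively graded affine spaces with invertible differential at the fixed point. It is therefore an isomorphism. This proves Theorem 1.2.

## 6. The proof in general

Now let $Z$ be any admissible variety, and let $\bar Z_0$ be the zero fiber of $\bar Z\to L$. We use Losev's symplectic slice theorem in the following form.

**6.1. Theorem.** ([Lo2] §§2.1–2.3) *Let $Gz\subseteq\psi^{-1}(0)$ be a closed orbit, $K=G_z$ and $e'=\mu(z)$. There are a symplectic vector space $V_0$ with trivial action and a Hamiltonian $G$-variety*
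$$Z'=G\times^K(U\oplus V')$$
*satisfying (a), with the following properties:*

*i) $(V')^K=0$, the set $e'+U$ lies in a Slodowy slice at $e'$, and $\mu[g,u,0]=g(e'+u)$.*

*ii) The points $z\in Z$ and $([1,0,0],0)\in Z'\times V_0$ have analytic neighborhoods, saturated for the quotient maps, which are isomorphic as pointed Hamiltonian $G$-manifolds.*

Objects attached to $Z'$ will carry a prime. By ii), $Z'$ satisfies (b), $r'=r$, and $\operatorname{cork}Z=\operatorname{cork}Z'+\dim V_0$.

**6.2. Lemma.** *Every component $C$ of $\psi^{-1}(0)$ maps onto $\bar Z_0$. If $p(z)$ is generic in $\bar Z_0$, then $Z'$ is coisotropic.*

*Proof:* Define the *type* of a closed orbit $Gz\subseteq\psi^{-1}(0)$ as the conjugacy class of $G_z$ together with the nilpotent orbit $G\mu(z)$. The types divide $\bar Z_0$ into finitely many constructible sets.

Suppose that a closed orbit through $[1,u,v]\in Z'$ has the same type as $Gz$. Then $K$ fixes $v$, so $v=0$. Next, $e'+u\in Ge'$ forces $u=0$.

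Choose $z$ over a generic point of the closed set $p(C)$, so that the type is constant on $p(C)$ near $p(z)$. By the preceding paragraph, $C$ is locally contained in $\mathcal N'\times V_0$, where $\mathcal N'$ is the fiber of $p'$ through $[1,0,0]$. Theorem 2.1 gives
$$r=\operatorname{codim}C\ \ge\ \operatorname{codim}\mathcal N'\ \ge\ r+\tfrac12\operatorname{cork}Z'.$$
So $Z'$ is coisotropic, and $C$ is locally a union of components of $\mathcal N'\times V_0$. It follows that
$$\dim p(C)=\dim V_0=\operatorname{cork}Z\ge\dim\bar Z_0.$$
Since $\bar Z_0$ is irreducible, $p(C)=\bar Z_0$. ∎

Fix $z$ with $p(z)$ generic in $\bar Z_0$. By Lemma 6.2, every component of $\psi^{-1}(0)$ contains $z$. Since $Z'/\!/G=L'$, we may take the common neighborhood in Theorem 6.1 to be the preimage $O$ of a product of small contractible neighborhoods in $L'\times V_0$, the first being the image of a ball in $\mathfrak a'$.

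**6.3. Lemma.** *$Z'$ is admissible, its data $M,\mathfrak a,A,W$ can be identified with those of $Z$, and $\psi=\psi'$ on $O$. The same multiplicities occur in $\psi^{-1}(0)$ and in $\psi'^{-1}(0)$.*

*Proof:* The set $(\Sigma'\times V_0)\cap O$ is connected, because $\Sigma'$ is a torus bundle over the complement of a hypersurface in $\mathfrak a'$. So it is an open subset of a single cross-section of $Z$, which we take as $\Sigma$. Then $M$, $\mathfrak a$ and $A$ are the same for both varieties, and $W'\subseteq W$. Near $p(z)$, the map $\bar Z\to L$ becomes
$$\mathfrak a/W'\times V_0\to\mathfrak a/W'\to\mathfrak a/W.$$

The map $\bar Z\to L$ is flat, since $\psi$ is flat, and its zero fiber is reduced. So it is smooth at $p(z)$, which forces $W'=W$. Condition (c) now holds for $Z'$ near the zero fiber, and hence everywhere by homogeneity. Finally, $O$ meets all components of both zero fibers. ∎

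**6.4. Lemma.** *If $\Delta$ obstructs for $Z'$, then condition iii) fails for $Z$ at $D=\pi(\Delta)$.*

*Proof:* For $\tilde E'\in\mathcal E'(\Delta)$, the part of $\tilde E'\times V_0$ over $O$ is irreducible by Proposition 4.2. So it lies in a unique member of $\mathcal E(\Delta)$. This defines a $W_\Delta$-equivariant map
$$\iota:\mathcal E'(\Delta)\to\mathcal E(\Delta).$$

The map $\iota$ is surjective. Indeed, a component $E$ of $\psi^{-1}(D)$ is closed and $G\times\mathbf G_m$-stable, so it meets $\psi^{-1}(0)$ by (a). Since $\dim D=r-1$, it contains a whole component of $\psi^{-1}(0)$, and therefore $z$. Thus every member of $\mathcal E(\Delta)$ contains $(z,0)$.

The map $\iota$ is also injective. Over $O$, the maps $\varphi$ and $\varphi'$ lift the same map $\rho$. So they differ by a $G$-invariant meromorphic $A$-valued function. The generic fibers over $\mathfrak a\times V_0$ are single $G$-orbits, so this function has the same pull-back under any two local sections. Its order along $\tilde E'\times V_0$ is therefore independent of $\tilde E'$. Hence $\nu\circ\iota-\nu'$ is constant, and $\nu'$ is injective by Proposition 4.2 ii).

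Consequently $W_\Delta$ has no fixed point in $\mathcal E(\Delta)$. But if $n_E=1$, then the unique component of $E\times_D\Delta$ dominating $\Delta$ is such a fixed point. ∎

Now we can prove Theorem 1.1 for every admissible $Z$. After §2, it remains to derive i) from ii) or iii).

If ii) holds for $Z$, it holds for $Z'$ by Lemma 6.3. If iii) holds for $Z$, no divisor obstructs for $Z'$ by Lemma 6.4. In either case $\psi'$ has a section by Corollary 5.2. So $\psi$ is smooth at some point of $\psi^{-1}(0)$. The image of the smooth locus of $\psi$ is open, $\mathbf G_m$-stable and contains $0$. Hence it is all of $L$, which is i).

## 7. Homogeneous spherical varieties

Let $H\subseteq G$ be a reductive spherical subgroup and $V=\mathfrak h^\perp$. The map $\psi:V\to L$ depends only on $\mathfrak h$ ([Kn5] §2), so we assume that $H$ is connected. Then $\psi$ is the quotient map of the orthogonal $H$-module $V$, and components of fibers may be counted in $V$ instead of $Z$.

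We use three results of Luna:

- Generic orbits in an orthogonal module are closed, and its slice modules are orthogonal [Lu1].
- The étale slice theorem [Lu2].
- Let $\lambda$ be a one-parameter subgroup with centralizer $H^\lambda$. Then $V^\lambda/\!/H^\lambda\to V/\!/H$ is finite, and for $v\in V^\lambda$ the orbit $Hv$ is closed if and only if $H^\lambda v$ is closed [Lu3].

For a closed orbit $Hv$ put $K=H_v$. Write the slice module $R=V/\mathfrak hv$ as $R^K\oplus R'$.

**7.1. Lemma.** *Let $\psi(v)$ be a generic point of a prime divisor $D$. The fiber through $v$ is reducible if and only if $\dim R'=2$ and $K$ preserves both isotropic lines $R_\pm$ of $R'$. It then has exactly two components, $H\times^KR_\pm$.*

*Proof:* The Luna stratum through $\psi(v)$ has dimension $\dim R^K\ge r-1$. Hence $\dim R'/\!/K\le1$. If $R'\neq0$, then $\mathbb C[R']^K$ contains a non-degenerate quadratic form and no linear form. Being normal, graded and of dimension one, it is generated by that form. So the fiber is the $H$-fiber bundle over $H/K$ whose fiber is the isotropic cone of $R'$. ∎

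**7.2. Theorem.** *There is no Kostant section in $\mathfrak h^\perp$ if and only if $H$ has a one-parameter subgroup $\lambda$ such that:*

*i) $\dim V/V^\lambda=\dim\mathfrak h/\mathfrak h^\lambda+2$;*

*ii) the stabilizer in $H$ of a generic point of $V^\lambda$ centralizes $\lambda$;*

*iii) $\lambda$ is conjugate to $\lambda^{-1}$ in $H$.*

*Proof:* By Theorem 1.2 and Lemma 7.1, there is no section precisely when some $\psi^{-1}(D)$ is irreducible with reducible generic fibers.

Assume that $\lambda$ exists, and let $v\in V^\lambda$ be generic. Its orbit is closed, and by ii) the group $K$ is a generic stabilizer for $H^\lambda$ on $V^\lambda$. So $R^K=R^\lambda$, and i) gives $\dim R'=2$. As $\lambda$ is central in $K$, both lines $R_\pm$ are $K$-stable. Thus $D=\psi(V^\lambda)$ has dimension $\dim R^\lambda=r-1$, and its generic fibers are reducible.

Let $V^+$ and $V^-$ be the sums of the non-negative and of the non-positive weight spaces of $\lambda$. Then $HV^\pm\subseteq\psi^{-1}(D)$, and these two sets contain the two components of a generic fiber. So $\psi^{-1}(D)=\overline{HV^+}\cup\overline{HV^-}$. By iii) the two irreducible sets coincide.

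Conversely, assume that $\psi^{-1}(D)$ is irreducible with reducible generic fibers. Let $F$ be a component of such a fiber and $v$ a point of its closed orbit. Then $K$ acts on the line $T_vF/\mathfrak hv$ by a character $\chi$ of infinite order. There is a unique primitive one-parameter subgroup $\lambda_F$ of $K$ which is orthogonal to $\operatorname{Lie}\ker\chi$ and positive on $\chi$. It is central in $K$, and its $H$-conjugacy class depends only on $F$. The other component gives $\lambda_F^{-1}$.

Put $\lambda=\lambda_F$. Then $R^\lambda=R^K$, which gives i). Realize $R$ as a submodule of $V$. Then $H^\lambda(v+R^K)$ is dense in $V^\lambda$, and generic points of $v+R^K$ have stabilizer $K$. This gives ii).

As $v$ moves in $v+R^K$, the components $H\times^KR_+$ sweep out a dense constructible subset of $\psi^{-1}(D)$. So do the components $H\times^KR_-$. Hence some fiber component occurs in both families, which gives iii). ∎

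**Examples:** For $(SO_{n+1}\times SO_n)/SO_n$ we have $V=\mathfrak{so}_n\oplus\mathbb C^n$. The cocharacter $\lambda=(1,0,\dots,0)$ satisfies i). It satisfies ii), because the $\mathfrak{so}_n$-component of a generic point of $V^\lambda$ is regular semisimple. It satisfies iii) for $n\ge3$. So for $n\ge3$ all multiplicities in $\psi^{-1}(0)$ are even.

For $(GL_{n+1}\times GL_n)/GL_n$, condition i) says that $\lambda$ has exactly one non-zero entry. This excludes iii), and we recover the known section in this case.

*Proof of Corollary 1.3:* We use Krämer's classification [Kr]. Symmetric subgroups are covered by [KR].

Next, let $H$ be the derived group of a Hermitian symmetric subgroup $H_1$. Then $V=\mathfrak h_1^\perp\oplus\mathbb C$. The rank of $G/H$ exceeds that of $G/H_1$ by at most one, so $\mathfrak h_1^\perp/\!/H$ and $\mathfrak h_1^\perp/\!/H_1$ have the same dimension. As $H_1/H$ is a torus, they are equal, and [KR] applies again.

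In the remaining cases, suppose that $\lambda$ is as in Theorem 7.2. By iii) it lies in $[H,H]$. By the proof of that theorem, the non-zero weights of $\lambda$ on $V$ are those on $\mathfrak h$ together with one further pair $\pm a$. So the Dynkin index of $V$ must exceed that of $\mathfrak h$. The following table, in which trivial summands are omitted, shows that it never does.

| $G$ | $H$ | $V$ as $[H,H]$-module | index of $V$ | index of $\mathfrak h$ |
|---|---|---|---|---|
| $SL_{2n+1}$ | $Sp_{2n}$ or $Sp_{2n}\mathbf G_m$ | $\Lambda^2\mathbb C^{2n}+2\mathbb C^{2n}$ | $2n$ | $2n+2$ |
| $Sp_{2n+2}$ | $Sp_{2n}\times\mathbf G_m$ | $2\mathbb C^{2n}$ | $2$ | $2n+2$ |
| $SO_{2n+1}$ | $GL_n$ | $\Lambda^2\mathbb C^n+\mathbb C^n+$ duals | $2n-2$ | $2n$ |
| $SO_{10}$ | $Spin_7\cdot SO_2$ | $\mathbb C^7+2\mathbb C^8$ | $6$ | $10$ |
| $SO_9$ | $Spin_7$ | $\mathbb C^7+\mathbb C^8$ | $4$ | $10$ |
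| $SO_8$ | $G_2$ | $2\mathbb C^7$ | $4$ | $8$ |
| $SO_7$ | $G_2$ | $\mathbb C^7$ | $2$ | $8$ |
| $G_2$ | $SL_3$ | $\mathbb C^3+$ dual | $2$ | $6$ |

This proves the corollary. ∎

Finally, let $B$ be a Borel subgroup with maximal torus $T$, and let $\mathfrak u$ be the nilradical of $\mathfrak b$. A *color* $\mathcal D$ is a $B$-stable prime divisor of $X$. The orders of $B$-eigenfunctions along it define a linear form $v_{\mathcal D}$ on the span of their weights.

**7.3. Theorem.** *Assume that $\mathfrak a=\mathfrak t$ and that $W$ is the Weyl group of $G$. There is no Kostant section if and only if $-v_{\mathcal D}\in Wv_{\mathcal D}$ for some color $\mathcal D$ such that $v_{\mathcal D}$ is not proportional to a coroot.*

*Proof:* For a $B$-orbit $\mathcal O\subseteq X$, let $\mathfrak a_{\mathcal O}$ be the span of the weights of $B$-eigenfunctions on $\mathcal O$. The part of $\mu^{-1}(\xi+\mathfrak u)$ over $\mathcal O$ is empty unless $\xi\in\mathfrak a_{\mathcal O}$. In that case it is an affine bundle over $\mathcal O$ of total dimension $\dim X$.

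For regular $\xi$, the fiber of $Z$ over $\pi(\xi)$ is $G\times^B\mu^{-1}(\xi+\mathfrak u)$. So its components correspond to the orbits $\mathcal O$ with $\xi\in\mathfrak a_{\mathcal O}$. Let $F_0(\xi)$ be the component belonging to the open orbit $X_0$.

Generic fibers are irreducible, so $\mathfrak a_{\mathcal O}\neq\mathfrak t$ for $\mathcal O\neq X_0$. If $\mathcal O$ is dense in a color $\mathcal D$, restriction of eigenfunctions gives $\mathfrak a_{\mathcal O}\supseteq\ker v_{\mathcal D}$. Hence equality holds.

Let $\Delta=\ker v_{\mathcal D}$ not be a mirror. Then $\mathcal E(\Delta)$ has at least two elements, and by Lemma 7.1 exactly two. By Proposition 4.2 iii), $\Delta$ obstructs if and only if $-v_{\mathcal D}\in Wv_{\mathcal D}$.

Now let $\Delta$ be neither a mirror nor $W$-conjugate to any $\ker v_{\mathcal D}$, and let $\xi\in\Delta$ be generic. For a simple root $\alpha$, every point of $\xi+\mathfrak u$ is moved into $s_\alpha\xi+\mathfrak u$ by an element of the minimal parabolic $P_\alpha$. So, with respect to $s_\alpha\xi$, the component $F_0(\xi)$ belongs to a $B$-orbit in $P_\alpha X_0$. Such an orbit is open or dense in a color, and the second case is excluded by our assumption on $\Delta$.

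Hence $F_0(s_\alpha\xi)=F_0(\xi)$. By induction, $F_0(w\xi)=F_0(\xi)$ for all $w\in W$. The member of $\mathcal E(\Delta)$ containing these components is fixed by $W_\Delta$, so $\Delta$ does not obstruct. ∎

**Remark:** Suppose, as in [SW], that the dual group of $X$ is $G^\vee$ and that the $v_{\mathcal D}$ generate a free monoid of which they are the basis. The dual symplectic representation $S_X$ is then the multiplicity free sum of the irreducible $G^\vee$-modules having some $v_{\mathcal D}$ as an extremal weight, and these modules are minuscule. Every simple coroot is the sum of two distinct $v_{\mathcal D}$, so no $v_{\mathcal D}$ is proportional to a coroot. The self-dual module $S_X$ has a $G^\vee$-stable polarization exactly when none of its summands is self-dual. In this setting, Theorem 7.3 therefore says that $\mathfrak h^\perp$ contains a Kostant section if and only if $S_X$ is polarizable.
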